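# A short proof of Pawłucki's theorem in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trotman and Valette proved that, in a polynomially bounded o-minimal structure, a set that is Whitney regular along a stratum of codimension one is locally a finite union of $C^1$ manifolds with boundary. We deduce this from one calculus lemma and the definition of polynomial boundedness. The same lemma gives their refined theorem for arbitrary o-minimal structures. The strata need only be of class $C^1$.

## 1. Statements and previous work

Throughout, $S\subset\mathbb R^n$ is locally closed, $X$ is a relatively closed subset of $S$, and $Y=S\setminus X$. We assume that $X$ and $Y$ are $C^1$ submanifolds with
$$\dim X=k,\qquad \dim Y=k+1 .$$
This covers $S=X\cup Y$ for any two strata of these dimensions in a definable stratification of a closed set, because the frontier of a stratum is a union of strata of smaller dimension.

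Call $S$ a **book at** $p\in X$ if $p$ has an open neighbourhood $U$ such that $Y\cap U$ is a disjoint union of finitely many sets $Y_j$ (the *pages*), each $Y_j\cup(X\cap U)$ being a $C^1$ submanifold with boundary $X\cap U$. There are no pages if $p\notin\overline Y$.

Structures are expansions of the real field, and definability allows parameters. A structure is *polynomially bounded* if each definable $f:[1,\infty)\to\mathbb R$ satisfies $|f(s)|\le s^N$ for some integer $N\geq 1$ and all large $s$. The regularity conditions below are recalled in §2.

**Theorem A.** *Let $X$ and $Y$ be definable in a polynomially bounded o-minimal structure. Then Whitney's condition $(b)$ holds at every point of $X$ if and only if $S$ is a book at every point of $X$.*

**Theorem B.** *Let $X$ and $Y$ be definable in an arbitrary o-minimal structure. If conditions $(a)$ and $(r_{\int})$ hold at $p\in X$, then $S$ is a book at $p$.*

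The pages are disjoint and open in $Y$, and each has $p$ in its closure. So if $Y\cap B(p,\eta)$ is nonempty and connected for all small $\eta$, there is exactly one page, and $X\cup Y$ is itself a $C^1$ manifold with boundary near $p$. This is the form of Corollaries 3.11 and 3.10 of [TV]. Connectedness there must be read in this local sense, as in [TV, Proposition 3.9]; a loop with one corner shows that global connectedness is not enough.

### Previous work

Pawłucki [P] proved Theorem A for subanalytic sets. His example, the graph of $z^{1+x^2}$, shows that it fails once the exponential function is definable. (I quote both facts from [TV], not having had access to [P].)

Theorems A and B, for $C^2$ strata, are due to Trotman and Valette [TV]. Theirs is the only proof I know in this generality. For Theorem A it runs as follows:

1. Reduce to $\dim X=1$ by an argument of Orro and Trotman.
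2. Derive Kuo's ratio test from $(b)$, and then $(r_{\int})$.
3. Integrate a stratified vector field to get a topological trivialisation with metric estimates, following [OT].
4. Deduce normal pseudo-flatness.
5. Show by a dimension and connectedness argument that the limit tangent planes are unique, and take a generic projection.

Related work of Nguyen and Valette [NV] also goes through the first three steps.

### What is new

The proof of Theorem A below uses none of these steps. We write each page in cylindrical coordinates as $(x,t\,u(x,t))$ with $|u|=1$. Condition $(b)$ gives $t\,Du\to0$. Polynomial boundedness improves this to $|\partial_tu|\le Ct^{\theta-1}$ with $\theta>0$. Hence $u$ extends continuously to $t=0$, and $tu$ is $C^1$ up to the boundary.

The only outside tools are the inverse function theorem and elementary facts about covering maps. In particular, the proof of Theorem A uses no curve selection, cell decomposition or isotopy lemma.

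The argument also gives somewhat more than [TV]. It applies to $C^1$ strata, and it rests on a criterion that needs no definability. For definable sets, the hypothesis of this criterion is strictly weaker than $(a)+(r_{\int})$. Its integral condition is sharp (§6).

Three ideas are classical. The map (projection to $X$, distance to $X$) comes from Thom and Mather [M]. Strengthening the Whitney conditions by a power of the distance to $X$, and then integrating radially, is the idea behind Hironaka's work on analytic normal cones [H]. Differentiating along an arc, as in §5, goes back to Kuo's proof that his ratio test implies $(b)$ [K].

## 2. The regularity conditions in coordinates

Condition $(b)$ holds at $p\in X$ if
$$\operatorname{dist}\Big(\frac{q_i-p_i}{|q_i-p_i|},\,T_{q_i}Y\Big)\to0$$
whenever $p_i\in X$ and $q_i\in Y$ tend to $p$. It is invariant under a $C^1$ diffeomorphism $\varphi$, since $d\varphi_{q_i}\to d\varphi_p$ and
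$$\varphi(q_i)-\varphi(p_i)=d\varphi_p(q_i-p_i)+o(|q_i-p_i|).$$

After a rigid motion, $X$ is near $p=0$ the graph $y=g(x)$ of a $C^1$ map, where $(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$. The diffeomorphism $(x,y)\mapsto(x,y-g(x))$ flattens $X$, and it is definable if $X$ is. We may therefore work in a box
$$Q=\{|x|\le\varepsilon,\ |y|\le\varepsilon\}$$
centred at $p$, such that $S\cap Q$ is compact and $X\cap Q=Q\cap\{y=0\}$. We are free to decrease $\varepsilon$.

For $q=(x,y)\in Y\cap Q$ put
$$\alpha(q)=\max_{|\xi|\le1}\operatorname{dist}\big((\xi,0),T_qY\big),\qquad 
\beta(q)=\operatorname{dist}\big((0,y/|y|),T_qY\big).$$
Both functions take values in $[0,1]$. They are definable if $Y$ is, because tangent vectors are limits of secants, which is a first-order description.

If $(b)$ holds at a point of $X$, then $\alpha$ and $\beta$ tend to $0$ at that point. Indeed, the secant from $(x,0)$ to $(x,y)$ gives $\beta\to0$, and the secant from $(x-|y|\xi,0)$ then gives $\alpha\to0$. By compactness, $(b)$ along $X$ therefore implies
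$$\alpha(x,y)+\beta(x,y)\to0\quad\text{as }|y|\to0,\text{ uniformly on }Y\cap Q. \tag{W}$$

Condition $(a)$ at $p$ says that $\alpha(q)\to0$ as $q\to p$. Condition $(r_{\int})$ at $p$ [TV, Definition 3.3] says that, in definable coordinates flattening $X$ and for small $\varepsilon$,
$$\int_0^\varepsilon r(s)\,ds<\infty,\qquad 
r(s)=\sup\Big\{\frac{\alpha(x,y)}{|y|}:(x,y)\in Y\cap Q,\ |x|=s\Big\}.$$
Here and below, $\sup\emptyset=0$.

## 3. The criterion

No definability is assumed in this section.

**Lemma.** *Suppose that (W) holds and that, for some measurable function $\omega\ge 0$,*
$$\beta(x,y)\le\omega(|y|)\ \text{ on }Y\cap Q,\qquad \int_0^\varepsilon\frac{\omega(t)}{t}\,dt<\infty. \tag{D}$$
*Then $S$ is a book at $p$.*

**Proof.** Decrease $\varepsilon$ so that $\alpha+\beta\le\frac12$ on $Y\cap Q$, and let $U$ be the interior of $Q$.

*Step 1: a linear estimate.* For $q=(x,y)\in Y\cap U$, put $T=T_qY$ and $E=\mathbb R^k\times\mathbb Ry$. We claim that
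$$|w|\le2\operatorname{dist}(w,T)\qquad\text{for all }w\in E^\perp. \tag{1}$$
For $e\in E$ we have $\operatorname{dist}(e,T)\le(\alpha+\beta)|e|\le|e|/2$. So the orthogonal projection $E\to T$ is injective. It is onto because both spaces have dimension $k+1$. Given $w\in E^\perp$, we can thus choose $e\in E$ with $w-e\perp T$. Since $w\perp e$,
$$\tfrac12|w|+\tfrac12|e|\le|w-e|=\operatorname{dist}(w-e,T)\le\operatorname{dist}(w,T)+\tfrac12|e|.$$
This proves (1).

*Step 2: the pages.* Let $F(x,y)=(x,|y|)$ and $\Omega=\{|x|<\varepsilon\}\times(0,\varepsilon)$. The kernel of $dF_q$ is $E^\perp$, which meets $T$ only in $0$ by (1). Hence $F:Y\cap U\to\Omega$ is a local $C^1$ diffeomorphism.

This map is proper, because the preimage of a compact set $K\subset\Omega$ is the compact set $S\cap Q\cap F^{-1}(K)$. It is therefore a finite covering, possibly empty, and it is trivial because $\Omega$ is convex. So $Y\cap U$ is the disjoint union of the images of finitely many $C^1$ maps of the form
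$$\Phi(x,t)=\big(x,\;t\,u(x,t)\big),\qquad (x,t)\in\Omega,\quad |u|=1 .$$
Fix one of them.

*Step 3: the boundary.* Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. At $q=\Phi(x,t)$, the vectors
$$\partial_{x_i}\Phi=(e_i,0)+(0,t\,\partial_{x_i}u),\qquad 
\partial_t\Phi=(0,u)+(0,t\,\partial_tu)$$
lie in $T$. In each sum, the two summands are therefore at the same distance from $T$. The second summand lies in $E^\perp$, because $|u|=1$. So (1) gives
$$t\,|\partial_{x_i}u|\le2\alpha(q),\qquad t\,|\partial_tu|\le2\beta(q). \tag{2}$$

By (D), $|\partial_tu|$ is bounded by the integrable function $2\omega(t)/t$. Hence $u(\cdot,t)$ converges uniformly as $t\to0$, and $u$ extends continuously to $t=0$. Extend $\Phi$ by
$$\Phi(x,t)=\big(x,\;t\,u(x,|t|)\big),\qquad |x|<\varepsilon,\ |t|<\varepsilon .$$
Directly from this formula, the partial derivatives of $\Phi$ at $(x_0,0)$ are $(e_i,0)$ and $(0,u(x_0,0))$. These vectors are linearly independent. By (2) and (W), they are also the limits of the partial derivatives as $(x,t)\to(x_0,0)$. So $\Phi$ is a $C^1$ immersion.

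Since $F(\Phi(x,t))=(x,|t|)$, and $\Phi(x,t)\ne\Phi(x,-t)$ for $t\ne0$, the map $\Phi$ is injective and is proper as a map into $U$. It is therefore an embedding. The image of $\{t\ge0\}$ is a $C^1$ submanifold with boundary $X\cap U$, as required. ∎

## 4. Proof of Theorem A

Suppose that $(b)$ holds along $X$. Fix $p\in X$ and coordinates as in §2, so that (W) holds. For $s\ge1$ put
$$f(s)=\sup\big\{\,1/|y| : (x,y)\in Y\cap Q,\ \beta(x,y)\ge1/s\,\big\}.$$
This function is definable and nondecreasing, and it is finite by (W). By polynomial boundedness there are $C,N\ge1$ with $f(s)\le Cs^N$ for all $s\ge1$. Taking $s=1/\beta(x,y)$ wherever $\beta(x,y)\neq0$, we get
$$\beta(x,y)\le(C|y|)^{1/N}\qquad\text{on }Y\cap Q.$$
Thus (D) holds with $\omega(t)=(Ct)^{1/N}$. By the Lemma, $S$ is a book at $p$.

Conversely, suppose that $S$ is a book at $p$. There are finitely many pages, so it suffices to test $(b)$ on sequences in one page. A local $C^1$ diffeomorphism takes this page, with its boundary, to a half-space of a linear subspace. There every secant lies in the tangent space, so $(b)$ holds. ∎

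## 5. Proof of Theorem B

We use two basic properties of o-minimal structures [DM, 4.1 and 4.5].

* *Monotonicity.* If $h:(0,\varepsilon)\to\mathbb R$ is definable, finitely many points divide $(0,\varepsilon)$ into open intervals on each of which $h$ is $C^1$ and either constant or strictly monotone.
* *Definable choice.* A definable family of nonempty sets $A_t$ has a definable selection $t\mapsto\gamma(t)\in A_t$.

We shall verify (D) and (W). We may assume that $p\in\overline Y$.

The set where $r=\infty$ is definable and has measure zero, so it is finite. Thus $r$ is finite and monotone near $0^+$. Let $\kappa=r$ if $r$ is nonincreasing there, and otherwise let $\kappa$ be a constant bounding $r$ near $0^+$. After decreasing $\varepsilon$, the function $\kappa$ is nonincreasing and integrable on $(0,\varepsilon]$, and
$$\alpha(x,y)\le|y|\,\kappa(|x|)\qquad\text{for }(x,y)\in Y\cap Q,\ x\ne0. \tag{3}$$

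Let $A_t=Y\cap Q\cap\{|y|=t\}$ and $\omega(t)=\sup_{A_t}\beta$. Each $A_t$ with $t>0$ is compact. Since $p\in\overline Y$, o-minimality shows that $A_t\ne\emptyset$ for all small $t>0$. Choose definably
$$\gamma(t)=\big(x(t),\,t\,v(t)\big)\in A_t,\qquad |v(t)|=1,\qquad \beta(\gamma(t))=\omega(t).$$
On some interval $(0,\delta)$, the function $\omega$ and all coordinates of $x$ and $v$ are $C^1$ and either constant or strictly monotone. Let $I$ be the set of indices $i$ for which $x_i$ is nonconstant. Decreasing $\delta$, we may assume that these $x_i$ have no zeros.

The vector
$$\gamma'=(x',0)+(0,v)+(0,tv')$$
is tangent to $Y$, so $\beta(\gamma)\le t|v'|+\alpha(\gamma)|x'|$. By (3), and since $\kappa$ is nonincreasing,
$$\frac{\omega(t)}t\le\sum_{j=1}^{n-k}|v_j'(t)|+\sum_{i\in I}\kappa\big(|x_i(t)|\big)\,|x_i'(t)| .$$
Each $v_j$ is monotone with values in $[-1,1]$. In the second sum we may substitute $s=|x_i(t)|$, which is strictly monotone in $t$. Hence
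$$\int_0^\delta\frac{\omega(t)}t\,dt\le2(n-k)+k\int_0^\varepsilon\kappa(s)\,ds<\infty .$$
As $\omega$ is definable and at most $1$, this proves (D).

Since $\omega$ is monotone near $0$, convergence of the integral forces $\omega(t)\to0$. So $\beta\to0$ uniformly as $|y|\to0$. On $Y\cap Q$, the function $\alpha$ tends to $0$ at $p$ by $(a)$, and at every other point of $X\cap Q$ by (3). By compactness, (W) holds, and the Lemma applies. ∎

## 6. Two remarks on the criterion

These remarks are not needed for the proofs above.

**The criterion applies to more definable sets than Theorem B.** Section 5 shows that $(a)+(r_{\int})$ implies (W) and (D). The converse is false. Let $Y$ be the graph of
$$g(x_1,x_2,z)=z\,(x_1^2+z^2)^{1/4},\qquad z>0,$$
and let $X$ be the $(x_1,x_2)$-plane. The function $g$ is semialgebraic and $C^1$ on all of $\mathbb R^3$, so (W) and (D) hold by §4. Along $x_1=z$, however, $\alpha/|y|$ has order $z^{-1/2}$ for every $x_2$. Hence $r(s)=\infty$ for all small $s>0$.

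**The integral condition in (D) is sharp.** Let $\omega:(0,1]\to(0,1]$ be continuous and nondecreasing, with $\int_0^1\omega(t)\,dt/t=\infty$. Put
$$L(z)=\int_z^1\frac{\omega(t)}t\,dt,\qquad g(x,z)=z\,e^{-x^2L(z)}.$$
Let $Y$ be the graph of $g$ over $0<z<1$, and let $X$ be the $x$-axis, so that $y=(z,g)$. The vectors $(1,0,g_x)$ and $(0,1,g_z)$ are tangent to $Y$, which gives
$$\alpha\le|g_x|\le z\sqrt{L(z)}\le z\sqrt{\log(1/z)},$$
$$\beta\le|g_z-g/z|=\omega(z)\,x^2e^{-x^2L(z)}\le\frac{\omega(z)}{L(z)} .$$
Since $L(z)\to\infty$ as $z\to0$, condition (W) holds and $\beta\le\omega(|y|)$ near the origin.

Now $g_z(0,z)=1$, while $g_z(x,z)\to0$ as $z\to0$ for each fixed $x\ne0$. So the tangent planes of this single sheet have no limit at the origin, and $S$ is not a book there. The choice $\omega\equiv1$ gives Pawłucki's example $z^{1+x^2}$.
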